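# State-sum homotopy quantum field theories with arbitrary target

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turaev and Virelizier constructed 3-dimensional state-sum HQFTs with target $K(G,1)$. Sözer and Virelizier extended the construction to homotopy 2-types. We remove the restriction on the target altogether. For each pseudo-unitary fusion category we obtain a universal HQFT, whose target is the Brauer–Picard space. The new theories detect the part of $\pi_3$ that is invisible to homology. For simply connected targets, they realize every character of $\pi_3$ that any HQFT can realize.

## 1. Introduction

Let $k$ be a commutative ring. Manifolds are compact, oriented and PL. For a space $X$, the objects of $\mathrm{Cob}^X$ are closed surfaces with a map to $X$. The morphisms are 3-dimensional cobordisms with a map to $X$, up to homeomorphism and homotopy rel boundary. An *HQFT with target $X$* is a symmetric monoidal functor from $\mathrm{Cob}^X$ to finitely generated projective $k$-modules. Restriction to pointed surfaces gives an HQFT in the sense of [Tu, TV].

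### Previous results

- Turaev–Viro and Barrett–Westbury [BW] constructed state sums for $X$ a point, from spherical fusion categories.
- Turaev and Virelizier [TV] treated $X=K(G,1)$, using spherical $G$-fusion categories.
- Sözer and Virelizier [SV1] treated $X=B\chi$ for a crossed module $\chi$, using spherical $\chi$-fusion categories. This covers the connected homotopy 2-types. To my knowledge it is the most general class of targets treated so far by fusion-categorical state sums in dimension 3.
- For any $X$, a class in $H^3(X;k^*)$ gives an invertible HQFT [Tu].

The recent Hopf-algebraic invariants of [SV2] also have 2-types as targets. Cellot [Ce] allows 3-types, but for invariants of 4-manifolds. In another direction, [CGHP] drops semisimplicity for the target $K(G,1)$. The present paper stays semisimple.

### New results

In §2 we define spherical $X$-fusion categories for every space $X$.

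**Theorem A.** *Let $X$ be any space, and let $\mathcal C$ be a spherical $X$-fusion category whose dimension is invertible in $k$. The state sum (3) below defines an HQFT $Z_{\mathcal C}$ with target $X$, compatibly with pull-back along maps of spaces.*

*Spherical $G$-fusion categories and spherical $\chi$-fusion categories give such data on $K(G,1)$ and $B\chi$. So does every class in $H^3(X;k^*)$ on $X$. In the first case one recovers the HQFT of [TV].*

Let $\mathcal A$ be a fusion category over $\mathbb C$. Its Brauer–Picard space $\mathfrak B(\mathcal A)$ is a 3-type [ENO, Prop. 7.1]. Here $\pi_1$ is the Brauer–Picard group, $\pi_2$ is the group of invertible objects of the centre $\mathcal Z(\mathcal A)$, and $\pi_3=\mathbb C^*$. Recall that $\mathcal A$ is *pseudo-unitary* if it has a spherical structure with positive dimensions. Unitary and pointed fusion categories are examples.

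We measure the dependence of a theory on $\pi_3$ as follows. Let $X$ be path-connected and let $\theta\colon\pi_3X\to\mathbb C^*$ be a $\pi_1X$-invariant character. If $f,f'\colon M\to X$ agree outside a ball $B\subset\operatorname{int}M$, then $f'|_B$ and $f|_B$ form a map $S^3=B\cup -B\to X$. Write $f'-f$ for its class. An HQFT $Z$ over $\mathbb C$ has **angle** $\theta$ if $Z(S^2,\mathrm{const})\neq0$ and
$$Z(M,f')=\theta(f'-f)\,Z(M,f)$$
for all such $M,f,f'$.

**Theorem B.** *Let $\mathcal A$ be pseudo-unitary. There is a state-sum HQFT $U_{\mathcal A}$ with target $\mathfrak B(\mathcal A)$ such that:*

1. *on constant maps it is the Turaev–Viro–Barrett–Westbury TQFT of $\mathcal A$;*
2. *its angle is the isomorphism $\pi_3\mathfrak B(\mathcal A)=\mathbb C^*$;*
3. *for every finite group $G$ and every spherical $G$-fusion category with positive dimensions and neutral component $\mathcal A$, the HQFT of [TV] is a pull-back of $U_{\mathcal A}$.*

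Thus every map $X\to\mathfrak B(\mathcal A)$ gives an HQFT with target $X$. Using the Whitehead product, put
$$R_\theta=\{v\in\pi_2X:\ \theta([u,v])=1\text{ for all }u\in\pi_2X\}.$$

**Theorem C.** *Let $X$ be a connected CW complex and $\theta$ an invariant character of $\pi_3X$.*

1. *If an HQFT $Z$ has angle $\theta$, then the index $[\pi_2X:R_\theta]$ is finite and divides $\dim Z(T^2,\mathrm{const})$.*
2. *Conversely, suppose that this index is finite and that $\pi_1X$ is virtually free (for instance, finite). Then $\theta$ is the angle of the transfer of a state-sum HQFT from a finite cover of $X$. If $X$ is simply connected, $\theta$ is the angle of a state-sum HQFT on $X$ itself.*

**Corollary D.**

1. *For $X=S^2$ with Hopf class $\eta$, a number $\zeta$ is the value $\theta(\eta)$ of the angle of some HQFT if and only if it is a root of unity. Every root of unity is realized by a state sum.*
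2. *If $X$ is a simply connected finite complex, the state-sum invariants $Z(S^3,f)$ distinguish all homotopy classes of maps $f\colon S^3\to X$.*

The improvement on [TV, SV1] is therefore strict. A nonzero theory pulled back from a 2-type has angle $1$, and the angle of a cohomological theory factors through $H_3X$. So no sum or tensor product of those theories distinguishes any two maps $S^3\to S^2$.

### Related ideas

The calculation in §3 is that of [BW], in a many-object form like the one in [CW].

The cobordism hypothesis predicts that Turaev–Viro theory extends over the Brauer–Picard space; see [VD] for framed theories. This picture is used in physics by Ando and Thorngren [AT], who also study constraints on ground-state degeneracy. Theorem C(1) is an elementary constraint of that kind. I claim no priority for it, and include it to show that C(2) is sharp.

Rational Hopf angles were obtained from abelian Chern–Simons theory, at a physical level of rigour, by Chen and Tanizaki [CT], following [FKS].

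What is new here is the oriented state sum for all targets, its universal example, and the general realization theorem. The proofs do not use the cobordism hypothesis.

## 2. Spherical $X$-fusion categories

*Semisimple* will mean split semisimple over $k$ in the sense of [TV], with a finite nonzero number of isomorphism classes of simple objects. Thus every object is a finite direct sum of simple objects, $\operatorname{End}(i)=k$ for simple $i$, and $\operatorname{Hom}(i,j)=0$ for non-isomorphic simple $i,j$.

A **spherical context** on a finite set $J$ is a $k$-linear pivotal 2-category $\mathcal S$ with object set $J$ such that:

- its Hom-categories $\mathcal S_{ab}$ are semisimple and its units $\mathbb 1_a$ are simple;
- the left and right traces of every endomorphism agree in $k$.

We write composition as $\otimes\colon\mathcal S_{ab}\times\mathcal S_{bc}\to\mathcal S_{ac}$ and suppress its associators. When $J$ is a point, this is a spherical fusion category.

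The faces of a simplex $\sigma$ are denoted $\sigma_{ab}$, $\sigma_{abc}$, and so on.

**Definition 2.1.** Let $K$ be a simplicial set. A *spherical $K$-fusion category of dimension $D\in k$* consists of the following data.

- For each edge $e$: a semisimple category $\mathcal C_e$ and a function $d\colon I_e\to k^*$ on its set of isomorphism classes of simple objects, with $\sum_{i\in I_e}d(i)^2=D$.
- For each 2-simplex $t$: a bilinear functor $\otimes_t\colon\mathcal C_{t_{01}}\times\mathcal C_{t_{12}}\to\mathcal C_{t_{02}}$.
- For each 3-simplex $s$: a natural isomorphism
$$\alpha_s\colon (U\otimes_{s_{012}}V)\otimes_{s_{023}}W\to U\otimes_{s_{013}}(V\otimes_{s_{123}}W).$$

We require every 4-simplex $\sigma$ to admit a *chart*. A chart consists of:

- a spherical context $\mathcal S$ on $\{0,\dots,4\}$;
- linear equivalences $\Phi_{ab}\colon\mathcal C_{\sigma_{ab}}\to\mathcal S_{ab}$ for $a<b$, with $\dim\Phi_{ab}(i)=d(i)$;
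- natural isomorphisms $J_{abc}\colon\Phi_{ab}U\otimes\Phi_{bc}V\to\Phi_{ac}(U\otimes_{\sigma_{abc}}V)$ for $a<b<c$.

These must satisfy, for $a<b<c<d$,
$$\Phi_{ad}(\alpha_{\sigma_{abcd}})\,J_{acd}\,(J_{abc}\otimes1)=J_{abd}\,(1\otimes J_{bcd}).\tag{1}$$

A *spherical $X$-fusion category* is one on the singular complex $\operatorname{Sing}X$.

Charts are not part of the data, and charts of different simplices need not be compatible. The data pull back along simplicial maps, hence along maps of spaces.

If $K$ is a Kan complex, the inclusion $K\to\operatorname{Sing}|K|$ is a trivial cofibration with fibrant source, so it has a retraction $r$. Pull-back along $r$ turns a $K$-fusion category into a $|K|$-fusion category.

**Example 2.2 (groups).** Let $\mathcal D=\bigoplus_g\mathcal D_g$ be a spherical $G$-fusion category, and let $K$ be the nerve of $G$. Assign $\mathcal D_g$ to the edge $g$, and use the dimensions, tensor product and associator of $\mathcal D$. By [TV, Lemma 4.1(a)], the dimension condition holds with $D=\dim\mathcal D_1$. A 4-simplex with edges $g_a^{-1}g_b$ has the chart $\mathcal S_{ab}=\mathcal D_{g_a^{-1}g_b}$, with $\Phi$ and $J$ identities.

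**Example 2.3 (crossed modules).** Let $\chi\colon E\to H$ be a crossed module and $\mathcal D$ a spherical $\chi$-fusion category. We use the following properties from [SV1].

- $\mathcal D$ is a spherical category with $E$-graded Hom-modules, and composition multiplies degrees.
- The morphisms of degree $1$ form a spherical $H$-fusion category $\mathcal D^1$.
- If the source of $u$ has degree $h$, then $|u\otimes w|=|u|\cdot{}^h|w|$.
- For each $e\in E$ there is an isomorphism $u_e\colon\mathbb 1\to z_e$ of degree $e$, with $z_e\in\mathcal D^1_{\chi(e)}$.

Each $z_e$ has dimension $1$. It is invertible in $\mathcal D^1$, since $u_e\otimes u_{e^{-1}}$ has degree $1$.

The space $B\chi$ is modelled by the Kan complex whose simplices are normalized families $h_{ab}\in H$, $e_{abc}\in E$ satisfying
$$h_{ac}=\chi(e_{abc})h_{ab}h_{bc},\qquad e_{acd}\,e_{abc}=e_{abd}\cdot{}^{h_{ab}}e_{bcd}.\tag{2}$$
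Assign $\mathcal D^1_h$, with its dimensions, to the edge $h$. For a triangle $t$ labelled $e$, put $U\otimes_tV=z_e\otimes U\otimes V$. Define $\alpha_s$ by transporting the associator of $\mathcal D$ along the isomorphisms $u_e\otimes1\colon U\otimes V\to U\otimes_tV$. It has degree $1$ by (2).

To construct a chart, put
$$g_a=h_{0a},\qquad \varepsilon_{ab}={}^{g_a^{-1}}e_{0ab},\qquad \mathcal S_{ab}=\mathcal D^1_{g_a^{-1}g_b},\qquad \Phi_{ab}=z_{\varepsilon_{ab}}\otimes-.$$
The morphisms $u_e$ give isomorphisms from $U\otimes V$ to $\Phi_{ab}U\otimes\Phi_{bc}V$ and to $\Phi_{ac}(U\otimes_tV)$. Their degrees are $\varepsilon_{ab}\cdot{}^{h_{ab}}\varepsilon_{bc}$ and $\varepsilon_{ac}e_{abc}$. After acting by $g_a$ and using the Peiffer identity, these become $e_{0bc}e_{0ab}$ and $e_{0ac}\cdot{}^{g_a}e_{abc}$, which agree by (2).

The two isomorphisms therefore differ by an isomorphism $J_{abc}$ in $\mathcal D^1$. Equation (1) holds because both sides are transported from the identity of $U\otimes V\otimes W$.

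**Example 2.4 (cocycles).** Given $\omega\in Z^3(K;k^*)$ and a spherical $K$-fusion category, replace $\alpha_s$ by $\omega(s)\alpha_s$. On a 4-simplex, $\omega$ is a coboundary, so rescaling the $J_{abc}$ restores (1). Starting from the constant category of free $k$-modules of finite rank, the state sum (3) of a closed manifold becomes $\langle f^*\omega,[M]\rangle$.

## 3. The state sum

Fix a spherical $X$-fusion category $\mathcal C$ with $D\in k^*$, and choose representatives of its simple objects. Each $\mathcal C_e$ has a unique cyclic linear trace with $\operatorname{tr}(\mathrm{id}_i)=d(i)$. The pairings $(p,q)\mapsto\operatorname{tr}(pq)$ are perfect. Dual bases always refer to these pairings.

Triangulations are simplicial complexes with totally ordered vertices. Only the induced order on each simplex will matter. Given a map $f$ to $X$, each simplex determines a singular simplex of $X$, and so carries data $\mathcal C_e$, $\otimes_t$ or $\alpha_s$. The *sign* $\epsilon$ of a top-dimensional simplex compares its vertex order with the orientation.

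A *colouring* $c$ assigns an element of $I_e$ to each edge $e$. For a coloured triangle $t$, put
$$H_t^+=\operatorname{Hom}(c_{01}\otimes_tc_{12},\,c_{02}),\qquad H_t^-=\operatorname{Hom}(c_{02},\,c_{01}\otimes_tc_{12}).$$
For a coloured closed surface, put $H(\Sigma,c)=\bigotimes_tH_t^{\epsilon(t)}$. The trace pairing identifies $H(-\Sigma,c)$ with $H(\Sigma,c)^*$.

A coloured tetrahedron $s$ defines a linear form $W_s$ on $H(\partial s,c)$:
$$W_s\Big(\bigotimes_t\psi_t\Big)=\begin{cases}\operatorname{tr}\big(\psi_{013}(1\otimes\psi_{123})\,\alpha_s\,(\psi_{012}\otimes1)\psi_{023}\big),&\epsilon(s)=+,\\[2pt] \operatorname{tr}\big(\psi_{023}(\psi_{012}\otimes1)\,\alpha_s^{-1}(1\otimes\psi_{123})\psi_{013}\big),&\epsilon(s)=-.\end{cases}$$

Let $T$ triangulate a 3-manifold $M$, let $f\colon M\to X$, and let $c$ colour $\partial M$. Call a simplex *interior* if it is not contained in $\partial M$. An interior triangle occurs in two tetrahedra, with opposite signs. *Contracting* it means inserting $\sum_\mu p_\mu\otimes q_\mu\in H_t^+\otimes H_t^-$, where $p_\mu,q_\mu$ are dual bases. Define
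$$|T,f,c|=D^{-v(T)}\sum_{\tilde c}\ \prod_{e\text{ interior}}d(\tilde c(e))\ \operatorname{contr}\Big(\bigotimes_sW_s\Big)\ \in H(\partial M,c)^*.\tag{3}$$
Here $v(T)$ is the number of interior vertices, $\tilde c$ runs over the colourings extending $c$, and all interior triangles are contracted. By naturality, the choice of representatives on interior edges is irrelevant. We write $|T,f|$ for the family of these forms as $c$ varies.

The sum is **local**: if a subcomplex $B$ is a 3-ball, its interior enters (3) only through $|B,f|$.

**Lemma 3.1.** *Divide the five facets of $\Delta^4$ into two nonempty sets, with unions $B$ and $B'$. Orient these balls so that $\partial B=\partial B'$. Then $|B,\sigma|=|B',\sigma|$ for every $\sigma\colon\Delta^4\to X$.*

*Proof.* Choose a chart for $\sigma$. The maps $\Phi$ and $J$ identify the modules $H_t^\pm$ with Hom-modules of $\mathcal S$ and preserve the trace pairings. By (1), they identify each $W_s$ with the same expression in $\mathcal S$. So we may calculate in $\mathcal S$.

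We use the usual graphical calculus, with regions labelled by objects of $\mathcal S$. Since left and right traces agree, a graph on $S^2$ has a value in $k$ that is invariant under isotopy.

For a coloured triangulated sphere $\Sigma$, let $\Gamma(\Sigma)$ be the dual graph, with its regions labelled by the vertices of $\Sigma$. Its value is a linear form on $H(\Sigma,c)$. In particular, $W_s$ is the value of $\Gamma(\partial s)$. The trace pairing is the value of a theta graph, so it is preserved by rotation of vertices.

Semisimplicity gives two rules.

**(R1)** Let $x\colon\mathbb 1_a\to U$ and $y\colon U\to\mathbb 1_a$. For dual bases $p_\mu\colon U\to\mathbb 1_a$ and $q_\mu\colon\mathbb 1_a\to U$, we have $\sum_\mu(yq_\mu)(p_\mu x)=yx$. Thus contracting two vertices of separate graphs forms the connected sum at those vertices.

**(R2)** For $U\in\mathcal S_{ab}$ we have $\mathrm{id}_U=\sum_id(i)\sum_\mu q_\mu p_\mu$, where $p_\mu\colon U\to i$ and $q_\mu\colon i\to U$ are dual bases. Thus, if two contracted vertices are joined by an edge whose colour is summed with weight $d$, we may delete that edge and both vertices, and join the remaining strands.

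We claim that $|B,\sigma|$ is the value of $\Gamma(\partial B)$. The same then holds for $B'$, which proves the lemma.

If $B$ has one tetrahedron, the claim is the definition. For two tetrahedra it is (R1).

Three tetrahedra surround one interior edge. Contract two of the three interior triangles by (R1). In the resulting graph, the two copies of the third triangle are joined by the edge dual to the interior edge. Now (R2) gives $\Gamma(\partial B)$.

Four tetrahedra surround an interior vertex $w$. Call the other vertices $a,b,c,d$.

1. Apply the previous case to the three tetrahedra containing $wd$.
2. Attach $wabc$ along the triangle $wab$ by (R1).
3. Apply (R2) to the triangle $wbc$ and the edge $wb$.
4. Apply (R2) to the triangle $wac$ and the edge $wc$.

The result is $\Gamma(\partial B)$ together with a loop carrying the colour $i$ of $wa$. Summing over $i$ with weight $d(i)$ gives $\sum_id(i)^2=D$. This cancels the factor $D^{-1}$ belonging to $w$. ∎

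## 4. Invariance

Call a triangulated 3-ball $B$ *shellable* if its tetrahedra can be listed as $s_1,\dots,s_n$ so that each $s_{j+1}$ meets $B_j=s_1\cup\dots\cup s_j$ in a union of one, two or three triangles. Each $B_j$ is then a ball.

The star of an interior simplex of a 3-manifold is shellable. For a vertex, this holds because triangulated 2-spheres are shellable. The other cases are immediate.

**Lemma 4.1.** *Let $B$ be shellable, and order the cone $v*B$ with $v$ last. For every map $F\colon v*B\to X$ we have $|B,F|=|v*\partial B,F|$.*

*Proof.* Put $T_0=B$ and $T_j=(v*\partial B_j)\cup s_{j+1}\cup\dots\cup s_n$. Each $T_j$ is a triangulated ball with boundary $\partial B$.

To pass from $T_j$ to $T_{j+1}$, remove $s_{j+1}$ and the cones on the triangles of $s_{j+1}\cap B_j$. Then insert the remaining facets of the 4-simplex $v*s_{j+1}$. By Lemma 3.1 and locality, the state sum does not change. ∎

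**Proposition 4.2.** *Fix the triangulation of $\partial M$ and the orders of its simplices. Then $|T,f|$ depends only on $M$ and on the homotopy class of $f$ rel $\partial M$.*

*Proof.* **Step 1: stellar subdivision.** Let $B$ be the star of an interior simplex $s$. Map $v*B$ to $B$, affinely on simplices, by fixing $B$ and sending $v$ to the barycentre of $s$. Compose with $f$ and apply Lemma 4.1. This shows that stellar subdivision at $s$, with the new vertex last, preserves the state sum.

**Step 2: homotopy and vertex order.** Let $f_t$ be a homotopy rel $\partial M$. By Step 1, we may subdivide all interior simplices in order of decreasing dimension. So we may assume that every interior simplex has an interior vertex.

List the interior vertices as $v_1,\dots,v_n$ in any way. Let $\lambda_j\colon M\to[0,1]$ be the barycentric coordinate of $v_j$, and put $h_j=\lambda_1+\dots+\lambda_j$, with $h_0=0$. The function $h_n$ vanishes exactly on $\partial M$. Hence
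$$W=\{(x,t):0\le t\le h_n(x)\}$$
is the quotient of $M\times[0,1]$ that collapses the intervals over $\partial M$. The homotopy descends to a map $F\colon W\to X$.

Triangulate the graph of $h_j$ by a copy $T_j$ of $T$. Then $T_j$ is obtained from $T_{j-1}$ by replacing the star $B$ of $v_j$ with $v_j'*\partial B$, where $v_j'=(v_j,1)$. The region between the two graphs is the cone $v_j'*B$. Placing $v'_j$ last each time, Lemma 4.1 gives
$$|T,f_0|=|T_n,f_1|.$$

The orders of the simplices of $T_n$ depend only on the boundary orders and on our list. Therefore the state sum is homotopy invariant, and it is independent of the vertex order away from the boundary.

**Step 3: balls.** By the Alexander–Newman theorem [Li, Theorems 3.6 and 4.5], every triangulated PL ball $B$ is related to $v*\partial B$ by stellar subdivisions at interior simplices and their inverses. Steps 1 and 2 give
$$|B,f|=|v*\partial B,f\phi|$$
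for some homeomorphism $\phi\colon v*\partial B\to B$ fixing the boundary. Any two maps from a ball to $B$ that agree on the boundary are homotopic rel boundary. Step 2 therefore yields the following.

$(*)$ *If $\rho\colon B'\to B$ is a map of triangulated balls that identifies their oriented, ordered boundary triangulations, then $|B',f\rho|=|B,f|$.*

By locality, we may now retriangulate the interior of any subcomplex that is a ball.

**Step 4: subdivisions.** Let $T''$ be a subdivision of $T$ that is trivial on $\partial M$. We interpolate as in [Li, Lemma 4.4]. List the interior simplices $s_1,\dots,s_m$ of $T$ by increasing dimension. Let $T_j$ agree with $T''$ on $\partial M\cup s_1\cup\dots\cup s_j$. Triangulate each remaining simplex, inductively, as the cone on its subdivided boundary.

Then $T_0$ is obtained from $T$ by stellar subdivisions at interior simplices, and $T_m=T''$. Moreover, $T_{j-1}$ and $T_j$ differ only in the interior of the star of $s_j$ in $T$, which is a ball. Hence $|T,f|=|T'',f|$.

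**Step 5: the general case.** Let $v$ be a boundary vertex. Attach to $M$ the cone $v'*\operatorname{St}_{\partial M}(v)$, order $v'$ immediately after $v$, and extend $f$ by the simplicial retraction $v'\mapsto v$. This replaces the ball $\operatorname{St}_T(v)$ by another ball with the same boundary triangulation. By $(*)$, the state sum is unchanged.

Doing this once for each boundary vertex attaches a triangulated collar $C$. The collar depends only on the triangulation of $\partial M$ and on a list of its vertices.

Now let $T$ and $T'$ agree on $\partial M$, and choose a common subdivision. Each simplex of $C$ is the join of a simplex of the inner boundary and a simplex of the outer boundary, one of them possibly empty. So the subdivision extends over $C$, by taking joins, without subdividing the outer boundary. Step 4 applies to both $T\cup C$ and $T'\cup C$, and the proposition follows. ∎

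## 5. Proof of Theorem A

For a surface $(\Sigma,f)$ with a triangulation $A$, put
$$V(A)=\bigoplus_cH(-\Sigma,c).$$
This is a free module of finite rank.

Let $(M,f)$ be a cobordism from $\Sigma_0$ to $\Sigma_1$. Extend triangulations $A_0,A_1$ of these surfaces to a triangulation $T$ of $M$. Regard $|T,f,c_0\sqcup c_1|$ as a map $H(-\Sigma_0,c_0)\to H(-\Sigma_1,c_1)$, and multiply it by
$$D^{-\#\{\text{vertices of }A_0\}}\prod_{e\subset A_0}d(c_0(e)).$$
Summing over $c_0$ and $c_1$ gives a map $V(M,f)\colon V(A_0)\to V(A_1)$. By Proposition 4.2, it depends only on $A_0$, $A_1$ and the morphism of $\mathrm{Cob}^X$.

These maps respect gluing. To see this, use triangulations in which every interior simplex has an interior vertex, so that their union is a simplicial complex. Composition sums over the colourings of the middle surface and contracts its triangles. The displayed factor supplies the weights of its vertices and edges exactly once. The maps also respect disjoint unions and their symmetry.

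We finish with the standard projector argument, as in [TV, §8.5]. The identity cylinder on $(\Sigma,f)$ gives maps $p(A,A')\colon V(A)\to V(A')$ with
$$p(A',A'')\,p(A,A')=p(A,A'').$$
So each $p(A,A)$ is idempotent, and the maps $p(A,A')$ identify the images of these idempotents coherently. Let $Z_{\mathcal C}(\Sigma,f)$ be the resulting finitely generated projective module.

Attaching an identity cylinder does not change a morphism. Hence $V(M,f)$ induces a map between these modules that is independent of $A_0$ and $A_1$. Identity cylinders induce identity maps. This defines a symmetric monoidal functor $Z_{\mathcal C}$. Compatibility with pull-back is immediate from (3).

**Kan complexes.** Suppose that $\mathcal C$ comes from a Kan complex $K$. Every surface over $|K|$ is isomorphic, through a cylinder carrying a homotopy, to a triangulated surface with a simplicial map to $K$. Every cobordism between such surfaces is also represented by a simplicial map. On simplicial maps, (3) uses only the original data on $K$. So, up to isomorphism, the theory is independent of the retraction $r$ and is compatible with maps of Kan complexes.

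**Comparison with [TV].** Examples 2.2–2.4 supply the data claimed in the theorem. In Example 2.2, take a simplicial map $f$, with the base points among the vertices. Let $P$ be the 2-skeleton dual to $T$. It is a $G$-skeleton in the sense of [TV].

The regions of $P$ are disks dual to the edges of $T$. Its edges are dual to triangles, the links of its interior vertices are the graphs $\Gamma(\partial s)$, and its complementary balls correspond to the vertices of $T$. Up to the overall orientation convention, the operator in [TV, §8.4] is then term by term our $V(M,f)$. The two HQFTs are therefore isomorphic. ∎

## 6. Proof of Theorem B

Give $\mathcal A$ its positive spherical structure, whose dimensions are the Frobenius–Perron dimensions. Put $D=\dim\mathcal A>0$.

### The target

We model $\mathfrak B(\mathcal A)$ by the geometric nerve $K$ of the Brauer–Picard categorical 2-group of [ENO]. (To obtain a set of simplices, work in a fixed universe.) An $n$-simplex consists of:

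- semisimple categories $M_{ab}$ for $0\le a\le b\le n$;
- bilinear functors $\otimes\colon M_{ab}\times M_{bc}\to M_{ac}$ for $a\le b\le c$;
- associators $\alpha_{abcd}$ for $a\le b\le c\le d$, satisfying all pentagon equations.

We require that each $M_{aa}$ is $\mathcal A$ with its monoidal structure, and that each $M_{ab}$ is thereby an invertible $\mathcal A$-bimodule category. We also require the induced functors $M_{ab}\boxtimes_{\mathcal A}M_{bc}\to M_{ac}$ to be equivalences. Simplicial operators act by reindexing. As the nerve of a 3-groupoid, $K$ is a Kan complex.

An invertible bimodule category is indecomposable as a left module category. By Frobenius–Perron theory [EGNO, §3.4], an indecomposable module category $N$ has, up to scale, a unique nonzero additive function $d$ on objects with
$$d(x\otimes n)=\operatorname{FPdim}(x)\,d(n)\qquad(x\in\mathcal A).\tag{4}$$
It can be chosen positive on simple objects. We normalize it by $\sum_{n\text{ simple}}d(n)^2=D$.

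Thus $K$ carries tautological data $(M_{01},d)$, $\otimes$ and $\alpha_{0123}$ as in Definition 2.1.

**Lemma 6.1.** *Every 4-simplex of $K$ has a chart.*

*Proof.* Regard $N_a=M_{0a}$ as a left $\mathcal A$-module category. Put
$$\mathcal S_{ab}=\operatorname{Fun}_{\mathcal A}(N_a,N_b),\qquad F\otimes G=G\circ F.$$
These categories are semisimple, and their units are simple.

For $a\le b$, put $\Phi_{ab}(U)=-\otimes U$, with module structure $\alpha_{00ab}$. This functor is the composite
$$M_{ab}\simeq\operatorname{Fun}_{\mathcal A}(\mathcal A,M_{ab})\to\operatorname{Fun}_{\mathcal A}(M_{0a},\,M_{0a}\boxtimes_{\mathcal A}M_{ab})\simeq\mathcal S_{ab}.$$
It is an equivalence because $M_{0a}$ is invertible.

Put $J_{abc}=\alpha_{0abc}$. The pentagon for $(0,0,a,b,c)$ says that this is a module transformation. The pentagon for $(0,a,b,c,d)$ is equation (1).

It remains to construct the spherical structure and compare dimensions. We use two results of Schaumann.

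- Every indecomposable module category over a pseudo-unitary fusion category has a *module trace* [S1, §5]. This is a nondegenerate cyclic trace $\Theta$ such that $\Theta_{x\otimes n}$ is $\Theta_n$ composed with the partial trace over $x$.
- Module categories with module traces, together with module functors and module transformations, form a pivotal 2-category [S1, §4; S2]. The right adjoint $F^*$ of $F$ is made a left adjoint by the trace pairings:
$$\operatorname{Hom}(m,Fn)\cong\operatorname{Hom}(Fn,m)^*\cong\operatorname{Hom}(n,F^*m)^*\cong\operatorname{Hom}(F^*m,n).\tag{5}$$

The function $n\mapsto\Theta(\mathrm{id}_n)$ satisfies (4). So we may scale the trace on each $N_a$ to get $\Theta(\mathrm{id}_n)=d(n)$. This makes $\mathcal S$ pivotal.

Let $F\in\mathcal S_{ab}$, with its two dimensions $\lambda\in\operatorname{End}(\mathbb 1_a)$ and $\lambda'\in\operatorname{End}(\mathbb 1_b)$. By (5), the trace of a composite $m\to Fn\to m$ equals the trace of the composite $n\to F^*m\to n$ of the adjoint morphisms. Taking identity morphisms on either side gives
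$$d(Fn)=\lambda\,d(n),\qquad d(F^*m)=\lambda'd(m).$$
Summing over simple objects, we get
$$\lambda D=\sum_{n,m}d(n)\,d(m)\dim\operatorname{Hom}(Fn,m)=\lambda'D.$$
So $\lambda=\lambda'$, and this number is positive if $F\ne0$. By semisimplicity, all left and right traces agree. Thus $\mathcal S$ is a spherical context.

Let $D_{ab}$ be the sum of the squared dimensions of the simple objects of $\mathcal S_{ab}$. For a simple $U\in\mathcal S_{ac}$, consider
$$\sum_{i,j}\dim(i)\dim(j)\dim\operatorname{Hom}(U,i\otimes j),$$
where $i\in\mathcal S_{ab}$ and $j\in\mathcal S_{bc}$ are simple. Summing first over $j$ gives $\dim(U)D_{ab}$. Summing first over $i$ gives $\dim(U)D_{bc}$. Hence all the numbers $D_{ab}$ are equal.

The function $\dim\circ\,\Phi_{aa}$ is a positive character of the Grothendieck ring of $\mathcal A$, so it is $\operatorname{FPdim}$. In particular $D_{ab}=D_{00}=D$. Using $J_{aab}$, we see that $\dim\circ\,\Phi_{ab}$ satisfies (4). It is positive and has the required normalization, so it equals $d$. ∎

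Let $U_{\mathcal A}$ be the HQFT given by Theorem A. We check the three properties.

**(1)** Totally degenerate simplices carry $\mathcal A$ with its own tensor product and associator. So on constant maps, (3) is the state sum of [BW]. In particular $\dim U_{\mathcal A}(S^2,\mathrm{const})=1$ and $U_{\mathcal A}(S^3,\mathrm{const})=D^{-1}$; see [TV, §7.1].

**(2)** Let $f$ and $f'$ agree outside a ball. Choose a triangulation in which that ball is a single positive tetrahedron $s$. The 3-simplices $r(f|_s)$ and $r(f'|_s)$ of $K$ have the same boundary. Their associators therefore differ by an automorphism of a bimodule equivalence, that is, by a scalar $\lambda\in\mathbb C^*$.

Under the identification $\pi_3K=\mathbb C^*$, this scalar is the difference class $f'-f$. All other data in (3) coincide, and (3) is linear in $\alpha_s$. Hence $U_{\mathcal A}(M,f')=\lambda\,U_{\mathcal A}(M,f)$.

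**(3)** Let $\mathcal D$ be a $G$-fusion category as in the statement. By [ENO, Theorem 6.1], its components are invertible $\mathcal A$-bimodule categories, and its tensor product induces equivalences $\mathcal D_g\boxtimes_{\mathcal A}\mathcal D_h\simeq\mathcal D_{gh}$. It thus defines a simplicial map from the nerve of $G$ to $K$.

The dimensions of $\mathcal D$ are positive and satisfy (4). They have our normalization by [TV, Lemma 4.1(a)]. So the tautological data pull back to Example 2.2, and §5 gives the claim. ∎

## 7. Proofs of Theorem C and Corollary D

### Necessity

Let $Z$ have angle $\theta$, and put $V=Z(T^2,\mathrm{const})$. We have
$$Z(S^2\times S^1,\mathrm{const})=\dim Z(S^2,\mathrm{const})\neq0.$$
Since $S^2\times S^1$ is a union of two solid tori, it follows that $V\neq0$.

The group $[T^2,\Omega X]$ acts on $V$ through cylinders. For $u,v\in\pi_2X=\pi_1\Omega X$, let $A_u$ and $B_v$ be the operators given by $u\circ\mathrm{pr}_1$ and $v\circ\mathrm{pr}_2$. Both $u\mapsto A_u$ and $v\mapsto B_v$ are representations of $\pi_2X$.

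The commutator of $u\circ\mathrm{pr}_1$ and $v\circ\mathrm{pr}_2$ is the collapse map $T^2\to S^2$ followed by the Samelson product of $u$ and $v$. Up to a universal sign, the Samelson product is adjoint to the Whitehead product [Wh, §X.7]. The commutator cylinder can therefore be taken constant outside a ball, on which it represents $\pm[u,v]$. Hence
$$A_uB_v=\theta([u,v])^{\pm1}B_vA_u.$$

Decompose $V$ into generalized joint eigenspaces $V_\psi$ of the commuting operators $A_u$. The operator $B_v$ maps $V_\psi$ isomorphically onto $V_{\psi\cdot\theta([-,v])^{\pm1}}$. So $\pi_2X/R_\theta$ acts freely on the finite nonempty set of characters $\psi$ that occur, and it preserves $\dim V_\psi$. This group is therefore finite, and its order divides $\dim V$.

### Sufficiency

We use three known facts. Let $\eta$ be a generator of $\pi_3S^2$.

**(F1)** One has $H_3(K(\pi,2))=0$, and $H^4(K(\pi,2);B)$ is naturally the group of quadratic maps $\pi\to B$. The first Postnikov invariant of a simply connected space corresponds to $u\mapsto u\circ\eta$. This map is even, and its polarization is the Whitehead product up to sign. See [EM, W].

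**(F2)** In $\mathfrak B(\mathcal A)$, the class $z\circ\eta$ of an invertible object $z\in\mathcal Z(\mathcal A)$ is its self-braiding $c_{z,z}\in\mathbb C^*$ [ENO, §7]. We fix the sign of $\eta$ so that this holds without an inverse.

**(F3)** Every quadratic map $q\colon A\to\mathbb C^*$ on a finite abelian group is the self-braiding of a pointed braided fusion category whose group of simple objects is $A$ (Joyal–Street; see [EGNO, §8.4]).

**Choice of category.** Put $q(u)=\theta(u\circ\eta)$. By (F1), the restriction of $q$ to $R_\theta$ is an even homomorphism, so it takes values in $\{\pm1\}$. Its kernel $L$ is a $\pi_1X$-invariant subgroup of finite index in $\pi_2X$. Since $q(u+l)=q(u)$ for $l\in L$, the map $q$ descends to the finite group $A=\pi_2X/L$.

Let $\mathcal A$ be the category given by (F3). It is pseudo-unitary. Its braiding gives a homomorphism $z\colon A\to\pi_2\mathfrak B(\mathcal A)$, and (F2) gives $z(a)\circ\eta=q(a)$.

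**Choice of cover.** Choose a finite connected cover $X'\to X$ whose fundamental group $F$ is free and acts trivially on $A$. If $X$ is simply connected, then $X'=X$. Let $P$ be the second Postnikov stage of $X'$.

The Serre spectral sequence of $K(\pi_2X,2)\to P\to BF$ has at most two nonzero columns. This has two consequences.

- The projection $\pi_2X\to A$ is induced by a map $b\colon P\to K(A,2)$.
- The restriction $H^4(P;\mathbb C^*)\to H^4(K(\pi_2X,2);\mathbb C^*)$ is injective. Indeed $H^3(K(\pi_2X,2);\mathbb C^*)=0$, by (F1) and the divisibility of $\mathbb C^*$.

**The classifying map.** Let $\kappa_X\in H^4(P;\pi_3X)$ be the Postnikov invariant of $X'$, with local coefficients. Since $\theta$ is invariant, $\theta_*\kappa_X$ is a class with constant coefficients $\mathbb C^*$. Let $Y$ be the homotopy fibre of $\theta_*\kappa_X\colon P\to K(\mathbb C^*,4)$. Change of coefficients gives a map $X'\to Y$ inducing $\theta$ on $\pi_3$.

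Let $\kappa$ be the Postnikov invariant of the universal cover of $\mathfrak B(\mathcal A)$. Both $\theta_*\kappa_X$ and $b^*z^*\kappa$ restrict to $q$ on $K(\pi_2X,2)$, so they are equal. Hence $Y$ maps to this universal cover by a map inducing the identity of $\pi_3=\mathbb C^*$. Composing, we obtain a map
$$g\colon X'\to\mathfrak B(\mathcal A)$$
that induces $\theta$ on $\pi_3$. By Theorem B, the state-sum HQFT $Z'=g^*U_{\mathcal A}$ has angle $\theta$.

**Transfer.** Define the transfer of $Z'$ to $X$ by
$$Z(\Sigma,f)=\bigoplus_{\tilde f}Z'(\Sigma,\tilde f),\qquad Z(M,f)=\sum_{\tilde f}Z'(M,\tilde f),$$
where $\tilde f$ runs over the finitely many lifts of $f$ to $X'$. Homotopies lift uniquely, lifts glue uniquely, and the lifts of an identity cylinder are identity cylinders. Lifts on a disjoint union are pairs of lifts. So $Z$ is an HQFT, and $Z(S^2,\mathrm{const})\ne0$.

If $f$ and $f'$ agree outside a ball, their lifts correspond bijectively, by restriction to the complement of the ball. Since $\theta$ is invariant, each summand changes by the same factor $\theta(f'-f)$. Thus $Z$ has angle $\theta$. ∎

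### Proof of Corollary D

(1) For a generator $\iota$ of $\pi_2S^2$ we have $[\iota,\iota]=\pm2\eta$. So $R_\theta$ has finite index exactly when $\theta(\eta)$ is a root of unity. Apply Theorem C.

(2) The groups $\pi_2X$ and $\pi_3X$ are finitely generated. So distinct elements of $\pi_3X$ are separated by a character $\theta$ of some finite order $n$. Then $R_\theta$ contains $n\pi_2X$ and has finite index. The state sum constructed above satisfies
$$Z(S^3,f)=\frac{\theta([f])}{\dim\mathcal A},$$
and therefore separates the two elements. ∎

**Example.** The category need not be pointed. For any pseudo-unitary $\mathcal A$, an invertible object $z\in\mathcal Z(\mathcal A)$ defines a map $S^2\to\mathfrak B(\mathcal A)$. The pull-back of $U_{\mathcal A}$ extends the Turaev–Viro theory of $\mathcal A$ to manifolds with a map to $S^2$. By Theorem B and (F2), its value on $(S^3,n\eta)$ is $c_{z,z}^{\,n}/\dim\mathcal A$.
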